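# Extended resolvent of the heat operator with arbitrary real ray potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat operator of the KPII equation is studied for real potentials that approach one-dimensional profiles along finitely many rays. The profiles need not be solitonic, and no smallness is assumed. For almost every value of the spectral parameter $q\in\mathbb R^2$, the annihilators of the extended operator are counted exactly by an explicit function $\nu(q)$. Inside the parabola $q_2=q_1^2$ this function is an integer, and the resolvent exists if and only if it vanishes. Outside the parabola the resolvent exists in spaces whose power weight is fixed by $\nu$. The results apply, for every $N$, to $N$ solitons on a decaying background and to their large perturbations.

## 1. Introduction

The spectral analysis of the heat operator
$$\mathcal L=-\partial_y+\partial_x^2-u(X),\qquad X=(x,y),\tag{1.1}$$
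underlies the inverse scattering method for the KPII equation $(u_t-6uu_x+u_{xxx})_x=-3u_{yy}$. Its solitons do not decay along certain rays. To include them, Boiti, Pempinelli, Pogrebkov and Prinari [1] worked with the extended operator
$$L(q)=e^{-qX}\mathcal L\,e^{qX}=-(\partial_y+q_2)+(\partial_x+q_1)^2-u,\qquad q\in\mathbb R^2,\tag{1.2}$$
and with its inverse, the extended resolvent. They superimposed $N$ solitons on a decaying background and constructed the resolvent for $N=1$.

The perturbed one-soliton potential was then treated in [2], and solitons with one outgoing ray in [3]. For pure solitons with unequal numbers of incoming and outgoing rays, annihilators of $L(q)$ were found in some polygons of the $q$-plane [4]. A formula for the resolvent of pure solitons was announced in [5]. In [6] its existence was proved outside a polygon inscribed in the parabola, under a nondegeneracy condition on the $\tau$-function. Wu [7] solved the scattering problem for small perturbations of totally positive solitons. Large potentials without rays were studied by Grinevich [8] and Chen [9].

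Here we consider all real potentials of the form
$$u=\sum_m 1_{\{\varepsilon_my>0\}}V_m(\eta_m)+w,\qquad \eta_m=x+2c_my.\tag{1.3}$$
The sum is finite and the pairs $(\varepsilon_m,c_m)\in\{\pm1\}\times\mathbb R$ are distinct. Write $\langle X\rangle=(1+|X|^2)^{1/2}$ and $L^2_s=\langle X\rangle^{-s}L^2(\mathbb R^2)$. We assume only that, for some $0<\delta<1/2$,
$$|V_m(\eta)|\le C\langle\eta\rangle^{-1-2\delta},\qquad w\in L^\infty\cap L^2_\delta.\tag{1.4}$$

Let $a_m(p)$, $\operatorname{Re}p>0$, be the reciprocal transmission coefficient of $-\partial_\eta^2+V_m$ at energy $-p^2$. Its zeros $p_j>0$ give the bound states. To each zero we attach the *chord* of the parabola with endpoints at $q_1=c_m\pm p_j$. Define $n_m(q)$ as follows.

- For $q_2>q_1^2$ it is the number of chords of the ray $m$ that pass above $q$.
- For $q_2<q_1^2$ and $q_1\ne c_m$ it is $\pi^{-1}\arg a_m\big(|q_1-c_m|+i\sqrt{q_1^2-q_2}\big)$. The argument is continuous in the first quadrant and vanishes at infinity.

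Put
$$\nu(q)=-\sum_m\varepsilon_mn_m(q).\tag{1.5}$$
Let $\mathcal N_s$ and $\mathcal N^{\rm d}_s$ be the spaces of *annihilators* in $L^2_s$, that is, the kernels of $L(q)$ and of its transpose $L^{\rm d}(q)$. By a *resolvent* at $q$ we mean an operator $M$, bounded from $L^2_n$ to $L^2_{-n}$ for some $n$, with $LM=ML=I$ on $C_c^\infty$. Differential operators are taken on their maximal domains. We prove two statements.

**(I)** *Let $q_2>q_1^2$ and $s\in\mathbb R$. Then $L(q)$ is Fredholm in $L^2_s$ if and only if $q$ lies on no chord. In that case*
$$\dim\mathcal N_s=\max(\nu,0),\qquad \dim\mathcal N^{\rm d}_s=\max(-\nu,0),\tag{1.6}$$
*and a resolvent exists if and only if $\nu(q)=0$.*

**(II)** *Let $q_2<q_1^2$, $q_1\neq c_m$ for all $m$, and $s-\nu/2\notin\mathbb Z$. Then $L(q)$ is Fredholm from $L^2_s$ to $L^2_{s+1}$. Its kernel and cokernel have dimensions*
$$2\,\#\{j\in\mathbb Z_{\ge0}:j<\nu/2-s-1\},\qquad 2\,\#\{j\in\mathbb Z_{\ge0}:j<s-\nu/2\}.\tag{1.7}$$
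*Hence a resolvent exists, and $L(q)$ is invertible for $\nu/2-1<s<\nu/2$.*

We also find all ray configurations that admit bounded Jost and dual Jost solutions. We do not treat the parabola itself, the half-lines $q_1=c_m$ below it, or the inverse problem.

The main step is to show that kernel and cokernel are never both nonzero. This is an analogue of Coburn's lemma for Toeplitz operators [10] and of the Henry–Angenent transversality theorem [11]. A related nodal argument for decaying potentials appears in [8]. The use of power weights follows the elliptic theory of Nirenberg and Walker [12].

## 2. Green's function in the case of one-dimensional potentials

We recall standard facts about an integrable real potential $V$ [13]. For $\operatorname{Re}p>0$ the equation $f''-Vf=p^2f$ has solutions $e^{p\eta}\chi(\eta,p)$ and $e^{-p\eta}\chi^+(\eta,p)$ with
$$\chi(-\infty,p)=\chi^+(+\infty,p)=1,\qquad \chi(+\infty,p)=a(p).$$
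The functions $\chi,\chi^+$ are holomorphic in $p$. Away from $p=0$ they are $1+O(1/|p|)$, uniformly in $\eta$. With $\xi=\chi^+/a$, the kernel of $(p^2-\partial_\eta^2+V)^{-1}$ is
$$\frac{e^{-p|\eta-\eta'|}}{2p}\,\chi(\min(\eta,\eta'),p)\,\xi(\max(\eta,\eta'),p).\tag{2.1}$$
The zeros $p_j$ of $a$ are simple, and the two solutions are proportional there. So the residue of $\chi(\eta,p)\xi(\eta',p)$ at $p_j$ is $O(\min(1,e^{-2p_j(\eta-\eta')}))$.

For nonreal $p$ the function $\chi$ has no zero on $[-\infty,\infty]$, since a zero would give a nonreal eigenvalue of a self-adjoint problem. Thus $\ell=\log\chi$ runs from $0$ to $\lambda=\log a(p)$, with the branch used in (1.5). Under (1.4), the identity $\chi'=\int_{-\infty}^\eta e^{-2p(\eta-\eta')}V\chi\,d\eta'$ gives
$$|\ell'|+|\ell''|\le C\langle\eta\rangle^{-1-2\delta}.\tag{2.2}$$

Fix $q$ outside the parabola and set
$$b=\sqrt{q_1^2-q_2},\qquad k=q_1+ib,\qquad \theta(k)=kx+k^2y,\qquad z=x+2ky,$$
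so that $\operatorname{Re}\theta(k)=qX$. Let $\mathcal L_V$ be the operator (1.1) with potential $V(\eta)$, $\eta=x+2cy$, on the whole plane. Put $p=k-c=\mu+ib$ and suppose first that $\mu>0$. Then $\Phi_V=e^{\theta(k)}\chi(\eta,p)$ and $\Psi_V=e^{-\theta(k)}\xi(\eta,p)$ solve the heat equation and its dual.

Removing the factor $e^{\theta(c)}$ turns $\mathcal L_V$ into $-\partial_y+\partial_\eta^2-V$. Write $\Delta X=X-X'$, and similarly $\Delta\eta,\Delta y,\Delta z$. Let
$$P(p')=e^{p'\Delta\eta+p'^2\Delta y}\chi(\eta,p')\,\xi(\eta',p').$$
For $\Delta y>0$ the heat kernel is $K=(2\pi i)^{-1}\int P\,dp'$, taken along a vertical line to the right of all poles. For $\eta\le\eta'$ this is the resolvent formula for the semigroup, by (2.1). For $\eta>\eta'$ the two integrands differ by an odd entire function with Gaussian decay in vertical strips, whose integral vanishes.

Consequently
$$G=-1_{\{\Delta y>0\}}K+\frac1{2\pi i}\int_{\bar p}^{p}P\,dp'\tag{2.3}$$
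is a real Green's function. The path crosses the real axis to the right of all poles.

To find its asymptotics, choose $0<d<\min(1,\mu)$ such that $\mu\pm d$ are not poles. Let $\epsilon=1$ if $\operatorname{Re}\Delta z>0$ and $\epsilon=-1$ otherwise. Put $p'=p+\sigma$. By conjugation symmetry it suffices to describe the paths in the upper half-plane.

For $\Delta y\ge1$ we have $G=-2\operatorname{Re}\,(2\pi i)^{-1}\int_p^{i\infty}P\,dp'$. We integrate along $\sigma=\tau(i-\epsilon d)$, $0\le\tau\le1$, and then vertically. For $\Delta y<1$ we deform the path in (2.3) to the segment $\sigma=-\tau(ib+\epsilon d)$, $0\le\tau\le1$. On either segment
$$\operatorname{Re}(\sigma\Delta z+\sigma^2\Delta y)\le C-c_0\tau|\Delta X|,\qquad c_0>0.$$
Since $\Delta y/\Delta z$ is bounded,
$$\chi\xi\big|_{p+\sigma}=\chi\xi\big|_{p}\,\frac{\Delta z+2\sigma\Delta y}{\Delta z}+O(|\sigma|).$$
The first term integrates exactly. The second contributes $O(|\Delta X|^{-2})$ relative to $|e^{p\Delta\eta+p^2\Delta y}|$.

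On the same scale the far endpoint and the vertical tail are exponentially small. A pole crossed when $\Delta y<1$ contributes at most
$$C\,e^{(p_j-\mu)\operatorname{Re}\Delta z+b^2\Delta y}\min(1,e^{-2p_j\Delta\eta}).$$
This is exponentially small too: for $\epsilon=-1$ we have $p_j>\mu+d$, and for $\epsilon=1$ we have $\Delta\eta\ge\operatorname{Re}\Delta z-2\mu$. Finally, $K$ obeys the Gaussian bound for $0<\Delta y<1$.

Let $h$ be a smooth function equal to $1/(2\pi iz)$ for $|X|\ge1$. Restoring $e^{\theta(c)}$, we have shown that $\mathcal L_V$ has a Green's function
$$G_V=2\operatorname{Re}\big[\Phi_V(X)\Psi_V(X')h(\Delta X)\big]+E_V,\qquad |E_V|\le Ce^{q\Delta X}\big(\langle\Delta X\rangle^{-2}+\Lambda(\Delta X)\big),\tag{2.4}$$
where $\Lambda\in L^2$ is supported in the unit disc. Since $(2k\partial_x-\partial_y)z=0$,
$$\mathcal L_V(\Phi_Vh)=\Phi_V(2\ell'h_x+h_1),\qquad h_1=h_{xx}+2kh_x-h_y=O(\langle\Delta X\rangle^{-3}).\tag{2.5}$$
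Interior parabolic estimates then give $|\partial_xE_V|\le Ce^{q\Delta X}|\Delta X|^{-2}$ for $|\Delta X|\ge2$.

For $\mu<0$ we apply the construction to $V(-\eta)$ at $-\bar p$, reflect $\eta$, and take complex conjugates. Formulas (2.2), (2.4) and (2.5) are unchanged. Rescaling $\Phi_V$ and $\Psi_V$ by reciprocal constants so that $\ell(-\infty)=0$, we get $\lambda=-\log a(-p)$. For the profile $V_m$ both cases give
$$\operatorname{Im}\lambda_m=\pi n_m(q).\tag{2.6}$$
If $V$ is replaced by $\beta V$, $0\le\beta\le1$, all these objects are pointwise continuous in $\beta$. The bounds are uniform, because $d$ can be kept fixed locally in $\beta$.

## 3. Annihilators of the extended operator

In this section $u$ is any bounded real function.

### 3.1. Maximum principle for the Cauchy–Baker–Akhiezer function

Let $\Phi$ and $\Psi$ be real solutions of $\Phi_y=\Phi_{xx}-u\Phi$ and $-\Psi_y=\Psi_{xx}-u\Psi$. They are continuous together with their $x$-derivatives. The Cauchy–Baker–Akhiezer function [14, 1] is defined, up to a constant, by
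$$F_x=\Phi\Psi,\qquad F_y=\Phi_x\Psi-\Phi\Psi_x.\tag{3.1}$$

Suppose that the maximum of $F$ over a closed rectangle $D$ exceeds its maximum over $\partial D$. This inequality survives any change of $\Phi,\Phi_x,\Psi,\Psi_x$ that is uniformly small on $D$. We make three such changes.

First, take uniformly bounded smooth $u_n\to u$ almost everywhere. Correct $\Phi$ by solving the forward problem for $u_n$ with zero initial data and source $(u_n-u)\Phi$, cut off outside a neighbourhood of $D$. By parabolic $L^p$ estimates, the correction and its $x$-derivative tend to zero uniformly on $D$. Correct $\Psi$ backwards in the same way. We may thus assume that $u,\Phi,\Psi$ are smooth near $D$.

Second, both equations have positive solutions $\Phi_+,\Psi_+$ near $D$. Apply Sard's theorem to $\Phi/\Phi_+$ and $\Psi/\Psi_+$. After adding small multiples of $\Phi_+$ and $\Psi_+$, zero is a regular value of both $\Phi$ and $\Psi$. Call a point with $\Phi=\Phi_x=0$ a *fold* of $\Phi$. At a fold $\Phi_{xx}=\Phi_y\ne0$, so the Jacobian of $(\Phi,\Phi_x)$ is nonzero. Hence $\Phi$ has finitely many folds in $D$, and so has $\Psi$.

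Third, add a further small multiple of $\Psi_+$ to make $\Psi\neq0$ at the folds of $\Phi$. Then add a multiple of $\Phi_+$ to make $\Phi\ne0$ at the folds of $\Psi$. The conditions already obtained are open, so they persist.

By (3.1), a critical point of $F$ is now of one of two kinds. Either one solution has a fold and the other is nonzero, or both have simple zeros in $x$. In both cases $F_x$ has a zero of order exactly two in $x$, so the point is not an extremum. This is a contradiction.

The same argument applies to $-F$. Thus *$F$ attains its maximum and minimum over any rectangle on the boundary.*

### 3.2. Left and right annihilators

Let $v\in\mathcal N_s$ and $v^{\rm d}\in\mathcal N^{\rm d}_{-s-1}$ be nonzero. Since $L(q)$ is real, we may take them real. By interior estimates they are polynomially bounded, and their $x$-derivatives lie in the same weighted spaces. For $\Phi=e^{qX}v$ and $\Psi=e^{-qX}v^{\rm d}$ we obtain
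$$\int\frac{|\nabla F|}{\langle X\rangle}\,dX<\infty.$$
Hence $\oint|\nabla F|\to0$ along the boundaries of some sequence of squares exhausting the plane. By section 3.1, $F$ is constant, so $\Phi\Psi\equiv0$.

Angenent's theorem [15] states that a nonzero solution of $\Phi_y=\Phi_{xx}-u\Phi$ in a horizontal strip, with $u$ bounded and $|\Phi|\le Ce^{Cx^2}$, has a discrete zero set on each horizontal line. It applies also to $\Psi$ after reversing $y$, and contradicts $\Phi\Psi\equiv0$. We have proved that, for all $q$ and $s$,
$$\mathcal N_s=0\quad\text{or}\quad\mathcal N^{\rm d}_{-s-1}=0.\tag{3.2}$$

The reflection $X\to-X$ turns $L^{\rm d}(q)$ into the operator (1.2) with potential $u(-X)$. For the potentials (1.3) it reverses every $\varepsilon_m$ and preserves $c_m$ and $a_m$. So any result for $L$ applies to $L^{\rm d}$ with $\nu$ replaced by $-\nu$.

## 4. Resolvent inside the parabola

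Let $q_2>q_1^2$, and let $H(x,y)$ be the free heat kernel. The inverse $M_0$ of the bare operator is convolution with
$$-1_{\{y>0\}}e^{-(q_2-q_1^2)y}H(x+2q_1y,y)\in L^1\cap L^2.$$
It maps $L^2$ isomorphically onto the domain $\{v:v,v_{xx},v_y\in L^2\}$, and $L(q)M_0=I-uM_0$.

Denote the ray terms in (1.3) by $u_m$. The operator $wM_0$ is Hilbert–Schmidt. For $m\ne l$ the operator $u_mM_0u_l$ is compact. To see this, approximate the profiles uniformly, and the kernel of $M_0$ in $L^1$, by bounded functions of compact support. The resulting kernel has compact support in $(X,X')$, because distinct rays diverge.

Modulo compact operators, $I-uM_0$ is therefore the product of the commuting factors $I-u_mM_0$. It is Fredholm exactly when all factors are, and the indices add.

Consider a single ray with $\varepsilon=-1$. Put $\mu=q_1-c$ and $E=q_2-q_1^2+\mu^2>\mu^2$. In the variables $(\eta,y)$ the operator is $-\partial_y+B_V$ for $y<0$ and $-\partial_y+B_0$ for $y>0$, where
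$$B_V=(\partial_\eta+\mu)^2-V-E.$$
The operator $B_V$ generates an analytic semigroup on $L^2(\mathbb R)$. If $\operatorname{Re}p^2>\mu^2$ then $\operatorname{Re}p>|\mu|$, so (2.1) remains bounded after conjugation by $e^{\mu\eta}$. The spectrum of $B_V$ to the right of $\mu^2-E<0$ thus consists of simple eigenvalues $p_j^2-E$. The inequality $p_j^2>E$ says that $q$ lies below the $j$th chord, and equality says that it lies on the chord.

On a chord, multiply the zero eigenfunction by cutoffs on longer and longer intervals of $y<0$. After normalization this is a singular sequence, so the operator is not Fredholm.

Off the chords, $B_V$ has an unstable subspace of dimension $n_m$, and its semigroup decays exponentially on the spectral complement. To solve the inhomogeneous equation for $y<0$, we integrate the stable part from $-\infty$. We integrate the unstable part from $y=0$, where its value is arbitrary. Each solution continues uniquely to a square integrable one for $y>0$, since $B_0$ is stable. So the operator is onto and has index $n_m$. By transposition, a ray with $\varepsilon=1$ has index $-n_m$.

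Hence $\operatorname{ind}L(q)=\nu$ in $L^2$. Conjugation by $\langle X\rangle^s$ adds a relatively compact operator, so the same conclusions hold in $L^2_s$. The cokernel is $\mathcal N^{\rm d}_{-s}\subset\mathcal N^{\rm d}_{-s-1}$, and (3.2) gives (1.6). For $\nu=0$ the operator is invertible.

The spaces in (1.6) are nested and their dimensions do not depend on $s$. Each annihilator therefore belongs to every $L^2_s$, and it is a limit of test functions in each weighted graph norm. If a resolvent exists, then $v=MLv=0$, and $\int v^{\rm d}f=\int (L^{\rm d}v^{\rm d})Mf=0$ for all test functions $f$. Thus no resolvent exists when $\nu\ne0$. This proves (I).

## 5. Resolvent outside the parabola

Here the bare resolvent decays only as $1/|\Delta X|$, so the rays no longer decouple. We first match their one-dimensional solutions at infinity.

### 5.1. Construction of an approximate Jost solution

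Adding rays with zero profile, we may assume that there is at least one ray and that each ray has an opposite one. The objects of section 2 for $V_m$ carry the index $m$.

Assign to each $X'$ a ray $m=m(X')$ making the smallest angle with it. For small $d_0>0$, the disc $|\Delta X|\le d_0|X'|$ lies in a closed cone $\mathcal C_m$ that contains no other ray. Let $\omega_m$ be smooth and homogeneous of degree zero, equal to $1$ near the ray $m$ and to $0$ on the other cones. For $|X|\ge1$ put
$$S=\gamma\log z+S_0+\sum_m\omega_m\big(\ell_m(\eta_m)-\lambda_m1_{\{\eta_m>0\}}\big).\tag{5.1}$$
Here $S_0$ is constant between the rays, and jumps by $\lambda_m$ across the ray $m$ in the direction of increasing $\eta_m$. The jumps in (5.1) therefore cancel.

After one counterclockwise turn $S$ increases by $2\pi i\gamma-\sum\varepsilon_m\lambda_m$. So $e^S$ is single valued if
$$\gamma=n+\frac1{2\pi i}\sum_m\varepsilon_m\lambda_m,\qquad n\in\mathbb Z.\tag{5.2}$$
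By (2.6), $\operatorname{Re}\gamma=n-\nu/2$. Given $s$ as in (II), choose $n$ so that
$$t=s+\operatorname{Re}\gamma\in(-1,0).$$

Let $\Phi_0=e^{\theta(k)+S}$ for $|X|\ge2$, cut off smoothly to zero for $|X|\le1$. At infinity $|\Phi_0|\asymp e^{qX}|X|^{\operatorname{Re}\gamma}$. In $\mathcal C_m$ we have $\Phi_0=\Phi_me^{T}$, where
$$T=\gamma\log z+\text{const}+(\omega_m-1)(\ell_m-\lambda_m1_{\{\eta_m>0\}}).$$
By (2.2), $\nabla T=O(|X|^{-1})$, while $T_{xx}$ and $(2k\partial_x-\partial_y)T$ are $O(|X|^{-1-2\delta})$. Set
$$\rho=|w|+\langle X\rangle^{-1-2\delta}+\langle X\rangle^{-1}\sum_m\langle\eta_m\rangle^{-1}\in L^2_\delta.$$
In $\mathcal C_m$ we have $u-V_m=O(\rho)$, and hence
$$\frac{\mathcal L\Phi_0}{\Phi_0}=V_m-u+2\ell_m'T_x+T_{xx}+T_x^2+(2k\partial_x-\partial_y)T=O(\rho).\tag{5.3}$$

### 5.2. Construction of an approximate resolvent

Let $\zeta\geq0$ be a smooth function of $\Delta X/(d_0|X'|)$, equal to $1$ on the disc of radius $1/2$ and to $0$ outside the unit disc. For $|X'|\ge4/d_0$ and $m=m(X')$ define
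$$Q(X,X')=2\operatorname{Re}\big[\Phi_0(X)\,e^{-T(X')}\Psi_m(X')\,h(\Delta X)\big]+\zeta E_m(X,X').\tag{5.4}$$
For smaller $|X'|$, let $Q$ be $G_m$ times a fixed cutoff equal to $1$ for $|\Delta X|\le2$.

Write $r=\langle X\rangle/\langle X'\rangle$ and $\mathcal LQ=\delta(\Delta X)+e^{q\Delta X}R$. We claim that
$$e^{-q\Delta X}|Q|\le C\big(r^{\operatorname{Re}\gamma}\langle\Delta X\rangle^{-1}+\Lambda\big),\tag{5.5}$$
$$|R|\le C\rho(X)\big(r^{\operatorname{Re}\gamma}\langle\Delta X\rangle^{-1}+\Lambda\big)+C\zeta\,\langle X\rangle^{-1}\langle\Delta X\rangle^{-2}.\tag{5.6}$$
The first bound follows from (2.4), and so does the second for $|X'|<4/d_0$. For the other $X'$ we use
$$\mathcal L(\Phi_0h)=(\mathcal L\Phi_0)h+2(\partial_x\Phi_0-k\Phi_0)h_x+\Phi_0h_1,$$
$$\mathcal L(\zeta E_m)=\delta(\Delta X)-2\zeta\operatorname{Re}\big[\Phi_m\Psi_m(2\ell_m'h_x+h_1)\big]+\zeta(V_m-u)E_m+[\mathcal L,\zeta]E_m.$$
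The terms with $\mathcal L\Phi_0$ and $V_m-u$ satisfy (5.6) directly.

Where $|\Delta X|\ge d_0|X'|/2$ we have $\langle X\rangle\le C\langle\Delta X\rangle$. There each remaining term is bounded by the first part of (5.6), since $|S_x|\le C\sum\langle\eta_m\rangle^{-1}$ and the commutator is $O(e^{q\Delta X}\langle X\rangle^{-3})$.

In the inner disc the remaining terms combine to twice the real part of
$$\Phi_m\Psi_m\Big[\big(e^{T(X)-T(X')}-1\big)(2\ell_m'h_x+h_1)+2e^{T(X)-T(X')}T_xh_x\Big].$$
Since $T(X)-T(X')=O(|\Delta X|/\langle X\rangle)$, this completes the proof of (5.6).

We transfer everything to $L^2$ by setting
$$\mathsf L=\langle X\rangle^{s+1}L(q)\langle X\rangle^{-s},\qquad \mathsf Q=\langle X\rangle^{s}e^{-q\Delta X}Q\,\langle X'\rangle^{-s-1},\qquad \mathsf R=r^{s+1}R.$$
Then $\mathsf L\mathsf Q=I+\mathsf R$. The kernel $\mathsf Q$ is dominated by a multiple of $|X|^t|\Delta X|^{-1}|X'|^{-t-1}+\Lambda$. For $-1<t<0$ the first term is bounded on $L^2$, by Schur's test with the function $|X|^{-1}$. So $\mathsf Q$ is bounded. In the same range of $t$,
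$$\int r^{2t+2}\langle\Delta X\rangle^{-2}dX'\le C\log(2+|X|).\tag{5.7}$$

Since $\rho\in L^2_\delta$, the first part of (5.6) gives a Hilbert–Schmidt majorant. The second part is at most $C\langle X\rangle^{-1/2}\langle\Delta X\rangle^{-5/2}$. Thus $\mathsf R$ is Hilbert–Schmidt when $X$ is restricted to a disc, and the rest has small norm when the disc is large. So $\mathsf R$ is compact, and the range of $\mathsf L$ is closed and of finite codimension.

Test functions form a core for $\mathsf L$. Indeed, $v\in L^2_s$ and $Lv\in L^2_{s+1}$ imply $v_x,v_{xx},v_y\in L^2_s$, and the commutator with a cutoff at a large radius gains a factor $\langle X\rangle^{-1}$. The cokernel is therefore $\mathcal N^{\rm d}_{-s-1}$. The same construction applies to the transpose, with $(s,\nu)$ replaced by $(-s-1,-\nu)$. Hence $\mathsf L$ is Fredholm.

### 5.3. Number of annihilators

Replace $u$ by $\beta u$, $0\le\beta\le1$, and vary $s$ so that $s-\nu/2$ stays constant. Then $t$ is constant. The kernels $\mathsf Q_\beta,\mathsf R_\beta$ are pointwise continuous in $\beta$, with the fixed majorants found above. By dominated convergence $\mathsf Q_\beta$ is strongly continuous and $\mathsf R_\beta$ is norm continuous.

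Fix $\beta_0$. Since $\mathsf L_{\beta_0}$ and $I+\mathsf R_{\beta_0}$ are Fredholm, $\mathsf Q_{\beta_0}$ is Fredholm as a map into the domain of $\mathsf L_{\beta_0}$. Hence there is a finite-dimensional space $Z\subset C_c^\infty$ such that
$$J_\beta(f,g)=\mathsf Q_\beta f+g,\qquad (f,g)\in L^2\oplus Z,$$
maps onto that domain at $\beta=\beta_0$. The family $\mathsf L_\beta J_\beta$ is Fredholm and norm continuous, so its cokernel dimension cannot increase near $\beta_0$. The same then holds for $\mathsf L_\beta$. Applying this to the transpose shows that $\dim\ker\mathsf L_\beta$ cannot increase either.

By (3.2) we may assume, after transposing if necessary, that $\mathsf L_{\beta_0}$ is onto. For nearby $\beta$ the operator $\mathsf L_\beta J_\beta$ is then onto, and its kernel varies continuously. So every element of $\ker\mathsf L_{\beta_0}$ is a limit of elements of $\ker\mathsf L_\beta$, and the kernel dimension cannot decrease. Both dimensions are therefore independent of $\beta$.

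For $\beta=0$ the weight exponent is $s-\nu/2$, and the symbol of $L(q)$ vanishes only at $\pm(b,2q_1b)$. A tempered annihilator is a sum of two polynomials multiplied by $e^{\pm ib(x+2q_1y)}$. The equation forces their leading terms to be powers of $z$ and of $\bar z$. So the functions $e^{-qX}\partial_k^je^{\theta(k)}$, $j\ge0$, and their conjugates form a basis. A combination of degree $j$ lies in $L^2_{s-\nu/2}$ exactly when $j<\nu/2-s-1$. Together with the transposed count, this gives (1.7) and proves (II).

Take now $n=0$ and $t=\delta-1$. By (5.3), $e^{-qX}\mathcal L\Phi_0\in L^2_{s+1}$, so the inverse corrects $\Phi_0$ to an exact solution $\Phi$. The weighted correction lies in the range of $J_1$. The Cauchy–Schwarz inequality and (5.7) then give
$$\Phi=\Phi_0\big(1+O(|X|^{-\delta}\log^{1/2}|X|)\big),\qquad |\Phi|\asymp e^{qX}|X|^{-\nu/2}\quad(X\to\infty).\tag{5.8}$$
The Jost solution of a ray potential thus carries a power of $|X|$ that depends on the spectral parameter.

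## 6. Balanced rays and solitons

### 6.1. Existence of bounded Jost solutions

A nonzero bounded solution of $L(q)v=0$ lies in every $L^2_s$ with $s<-1$. By (1.7) it forces $\nu\ge0$, and a bounded dual solution forces $\nu\le0$. In view of (5.8), both exist if and only if $\nu(q)=0$.

Suppose in this subsection that $(1+\eta^2)V_m\in L^1$. Then $a_m$ is the finite product $\prod_j(p-p_j)/(p+p_j)$ times a factor without zeros, which is determined by $|a_m|$ on the imaginary axis [16]. Orient the chords from left to right for $\varepsilon_m=1$, and from right to left for $\varepsilon_m=-1$.

Assume that $\nu\equiv0$ outside the parabola. The function $\sum\varepsilon_m\lambda_m(k)$ is holomorphic and real in each half-strip between the lines $\operatorname{Re}k=c_m$. It tends to zero at infinity, so it vanishes. The jump of its real part across $\operatorname{Re}k=c$ is $2\sum_{c_m=c}\varepsilon_m\log|a_m(ib)|$. Hence opposite rays have equal $|a_m(ib)|$, where an absent ray counts as $a=1$.

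Whenever this equality holds, the factors without zeros cancel in (1.5), and
$$\pi\nu=\sum_{\text{chords}}\big[\arg(k-\kappa_{\rm start})-\arg(k-\kappa_{\rm end})\big].$$
Here $\kappa_{\rm start},\kappa_{\rm end}$ are the abscissas of the endpoints. The functions $\arg(k-\kappa)$ are linearly independent, so we obtain the following criterion.

*Bounded solutions of $L(q)v=0$ and of its dual exist for all $q$ in (II) if and only if opposite rays have equal $|a_m|$ on the imaginary axis and the oriented chords form closed cycles.*

In particular, a ray with no opposite ray must be reflectionless.

The decay assumed on $w$ in (II) cannot be relaxed to $w=O(|X|^{-1})$. Take $u=-2\partial_x^2\log f$ with $f=\int_{-1}^1e^{\theta(\kappa)}d\kappa$. Laplace's method gives $u=-2\cdot1_{\{y>0\}}\operatorname{sech}^2x+O(|X|^{-1})$, so that $\nu<0$. Nevertheless $(k-f_x/f)e^{\theta(k)}$ solves the heat equation, and its first factor is bounded.

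### 6.2. Multisoliton potentials

Let $\kappa_1<\dots<\kappa_{N'}$, and let $A$ be an $N\times N'$ matrix of rank $N$ whose maximal minors $A_I$ are nonnegative. The corresponding soliton potential is
$$u_A=-2\partial_x^2\log\tau,\qquad \tau=\sum_{|I|=N}A_I\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)\,\exp\sum_{i\in I}\theta(\kappa_i).\tag{6.1}$$
In a direction where the $\theta(\kappa_i)$ are distinct, the basis exchange property shows that one term dominates, so $u_A$ decays exponentially. The other directions are rays with $c=(\kappa_i+\kappa_j)/2$. Near such a ray the terms maximizing $\varepsilon\sum_{i\in I}(\kappa_i-c)^2$ give an exponentially decaying profile $V(\eta)$, and the other terms are exponentially small. So $u_A+w$ has the form (1.3) for every real $w$ satisfying (1.4).

Let $W_I$ be the term of $\tau$ with index $I$, divided by $\tau$. The functions $e^{\pm\theta(k)}\sum_IW_I\prod_{i\in I}(k-\kappa_i)^{\pm1}$ solve the heat equation for $u_A$ and its dual [6]. The sums are bounded, so $\nu=0$ outside the parabola. Since $\nu$ does not depend on $w$, the operator with potential $u_A+w$ is invertible in (II) for $-1<s<0$, whatever the size of $w$.

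For generic $\kappa_i$ each ray carries one line soliton $[i,j]$, whose chord joins the abscissas $\kappa_i$ and $\kappa_j$. By [17] these solitons are the pairs $[j,\varpi(j)]$ for a permutation $\varpi$, with $\varepsilon=\operatorname{sgn}(\varpi(j)-j)$. *Inside the parabola $\nu(q)$ is therefore the winding number around $q$ of the closed polygonal lines $j\to\varpi(j)$.* In particular, the resolvent exists for almost all $q$ if and only if $\varpi$ is an involution.

If $N'=2N$ and all minors are positive, the rays on both sides are $[j,j+N]$. The resolvent then exists throughout the interior of the parabola, off $N$ chords. For $N=1$ the chord is the line of discontinuity found in [1].

Equal numbers of incoming and outgoing rays do not suffice. One degenerate two-soliton configuration in the appendix of [1] has rays $[1,3],[2,4]$ on one side and $[1,4],[2,3]$ on the other. Its chords bound two triangles, with $\nu=1$ in one and $\nu=-1$ in the other. No perturbation satisfying (1.4) restores the resolvent there.

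## Appendix

We check that solitons on a background belong to the class (1.3). The potential constructed in [1] is
$$u=u_0-2\partial_x^2\log\det(C+\mathcal F),\qquad \mathcal F_{jl}=e^{\theta(\kappa_l)-\theta(\kappa_j)}(\partial_x+\kappa_l-\kappa_j)^{-1}(m_jm_l).$$
Here $j$ and $l$ run over complementary halves of $2N$ distinct real parameters. The functions $e^{\theta(\kappa_l)}m_l$ and $e^{-\theta(\kappa_j)}m_j$ are the Jost and dual Jost solutions of $u_0$. For $u_0=0$ the determinant has the form (6.1), up to an exponential factor [18]. We assume that the minors $A_I$ are nonnegative, that $u_0$ is a real Schwartz function, and, as in [1], that the determinant has no zeros.

Each $m_i$ solves a Volterra equation and is bounded with its derivatives. The difference $1-m_i$ is the convolution of $u_0m_i$ with a forward or backward heat kernel centred on the line $x+2\kappa_iy=0$. Hence $\partial_x^n(m_i-1)=O(|X|^{-(n+1)/2})$, with rapid decay outside any conic neighbourhood of that line.

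Integrate by parts once in $\mathcal F_{jl}$ and expand the determinant. The Cauchy minors are nonzero, so for large $|X|$ each term of $\tau$ is multiplied by a factor $e^{g_I}$ with
$$g_I=g+\sum_{i\in I}\pm\log m_i+O(|X|^{-1}),\qquad \partial_xg_I=O(|X|^{-1}),\qquad \partial_x^2g_I=O(|X|^{-3/2}).$$
The function $g$ does not depend on $I$, and each sign depends only on $i$.

Near a ray with parameter $c$, the dominant sets $I$ differ only in indices with $\kappa_i\ne c$. Their $g_I$ therefore agree up to $O(|X|^{-1})$. We now use the identity
$$\partial_x^2\log\sum_Ie^{f_I}=\sum_IW_I\,\partial_x^2f_I+\frac12\sum_{I,J}W_IW_J(\partial_xf_I-\partial_xf_J)^2,\qquad W_I=\frac{e^{f_I}}{\sum_Je^{f_J}}.$$
It gives, for some $c_0>0$,
$$|u-u_A|\le C\langle X\rangle^{-3/2}+C\langle X\rangle^{-1}\sum_me^{-c_0|\eta_m|}.$$
Thus $u-u_A\in L^\infty\cap L^2_\delta$, and the conclusions of section 6.2 hold for these potentials for every $N$.
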